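# Unbounded codisplacement in twin buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devillers, Parkinson and Van Maldeghem proved that no automorphism of a thick, irreducible, locally finite, 2-spherical twin building of rank at least 3 maps every residue of a fixed proper type to an opposite residue. Under the same hypotheses we determine how strongly opposition must fail. If the Weyl group is infinite, every automorphism interchanging the halves maps residues of each proper type arbitrarily far from being opposite. If it is finite, every automorphism of the spherical building moves some chamber a distance at most the rank, and this bound is sharp.

## 1. Introduction

Let $\Delta=(\Delta_+,\Delta_-,\delta^*)$ be a thick twin building of irreducible type $(W,S)$, with $S$ finite. We use the conventions of [AB]. Throughout, $\theta$ is an automorphism interchanging the two halves. It induces $\sigma\in\mathrm{Aut}(W,S)$, and transforms Weyl distances and codistances by $\sigma$. Define its *codisplacement* by
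$$\mathrm{cd}(\theta)=\sup_{C\in\Delta_+}\ell\big(\delta^*(C,\theta C)\big).$$
We call $\theta$ *opposite* if $\mathrm{cd}(\theta)=0$.

### Previous results

Devillers, Parkinson and Van Maldeghem [DPV] proved that if $\theta$ maps all residues of one proper type to opposites, then $\theta$ is opposite and type preserving. Their main theorem is thus equivalent to the following statement.

> If $\Delta$ is 2-spherical, locally finite and of rank at least 3, then $\mathrm{cd}(\theta)\ge1$.

Parkinson, Temmermans and Van Maldeghem [PTV, Corollary 2.16] sharpened the rank 2 input. A finite thick irreducible spherical building of rank at least 2 with an automorphism mapping all chambers to opposites is a quadrangle with coprime parameters.

To my knowledge, $\mathrm{cd}(\theta)\ge 1$ has remained the best general bound. Related work concerns the *maximal* displacement within one building. This is unbounded in infinite irreducible type [AB2], and is described by opposition diagrams in spherical type [PV]. Displacement counts for uniclass automorphisms of finite buildings are given in [NPV].

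### New results

**Theorem A.** *Suppose that $\Delta$ is 2-spherical, locally finite and of rank at least 3.*

1. *If $W$ is infinite, then $\mathrm{cd}(\theta)=\infty$. More precisely, for every $w\in W$ there is a chamber $C$ with $\delta^*(C,\theta C)\ge w$ in the Bruhat order. Moreover, for every $J\subsetneq S$ and every $n$ there is a $J$-residue $R$ such that $\ell(\delta^*(C,E))\ge n$ for all $C\in R$ and $E\in\theta R$.*
2. *If $W$ is finite, with longest element $w_0$, then $\mathrm{cd}(\theta)\ge\ell(w_0)-|S|$. Equality occurs in type $\mathsf A_n$ for every $n\ge3$.*

For example, in type $\mathsf E_8$ the bound $1$ becomes $112$. Part (1) comes from a more general dichotomy.

**Theorem B.** *Let $W$ be infinite. If $W$ is affine, assume that $\Delta$ is locally finite and of rank at least 3. Then either $\theta$ is opposite, or all conclusions of Theorem A(1) hold.*

Outside the affine case, neither local finiteness nor 2-sphericity is needed. In the affine case local finiteness cannot be dropped (Section 8).

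Part (2) comes from an exact formula. For $\tau\in\mathrm{Aut}(W,S)$, the *$\tau$-support* of $w$ is the smallest $\tau$-stable $J\subseteq S$ with $w\in W_J$.

**Theorem C.** *Consider a finite thick building whose $s$-panels have $q_s+1$ chambers, where a prime $p$ divides every $q_s$. Let $\varphi$ be an automorphism inducing $\tau$ on $S$, and put $n_w=\#\{C:\delta(C,\varphi C)=w\}$.*

1. *The class of $(-1)^{\ell(w)}n_w$ modulo $p$ depends only on the $\tau$-support of $w$.*
2. *If $R$ is a minimal $\varphi$-stable residue, of type $J$, then $\{\delta(C,\varphi C):C\in R\}$ is the set of all elements with $\tau$-support $J$.*
3. *The minimum of $\ell(\delta(C,\varphi C))$ is the least number of $\tau$-orbits in the type of a $\varphi$-stable residue. In particular it is at most $|S|$.*

### Methods and credit

Proposition 2.3 is a building version, allowing diagram automorphisms, of a theorem of Marquis and Raum [MaR] on conjugacy classes in Coxeter groups. Our proof is different. Theorem C uses traces on the 0-Hecke algebra, as studied in [No, He].

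In affine type, translations obstruct the combinatorial argument. We overcome this by following the strategy of Margulis's proof of the Oppenheim conjecture [Ma1], with the polynomial drift argument of Margulis and Ratner (see [Ei]). To make it work in every characteristic, we first construct an invariant measure by maximising entropy. That step adapts ideas of Ledrappier–Young [LY] and Margulis–Tomanov [MT], and the unipotent averaging of [BFH].

## 2. Increasing the codisplacement

Put $\widetilde W=W\rtimes\mathrm{Aut}(W,S)$, with diagram automorphisms given length zero. For $C\in\Delta_+$ set
$$x(C)=\delta^*(C,\theta C)\,\sigma\in\widetilde W.$$
We use B. H. Neumann's lemma [Ne]: if a group is covered by finitely many cosets of subgroups, then one of those subgroups has finite index.

**Lemma 2.1.** *For $C\in\Delta_+$ and $s\in S$ there is a chamber $D$ with $x(D)\in\{x(C)s,\ s\,x(C)s\}$.*

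*Proof.* Let $w=\delta^*(C,\theta C)$. By (Tw3), some chamber $\theta D$ that is $\sigma(s)$-adjacent to $\theta C$ satisfies $\delta^*(C,\theta D)=w\sigma(s)$. Then $D$ is $s$-adjacent to $C$, so $\delta^*(D,\theta D)\in\{w\sigma(s),sw\sigma(s)\}$. ∎

**Lemma 2.2.** *Let $w,g\in W$ and $L=\ell(w)$. There is $h\in W$ with $\ell(h)\le2L^2$ and $\ell(wh^{-1}g)=L+\ell(h^{-1}g)$.*

*Proof.* Write $d(a,b)=\ell(a^{-1}b)$ and $f(h)=d(hw^{-1},g)-d(h,g)$. Each of the $L$ walls separating $h$ from $hw^{-1}$ contributes $+1$ to $f(h)$ if $g$ is on the side of $h$, and $-1$ otherwise. We need $f(h)=L$.

If $f(h)<L$, let $r$ be the reflection in a wall contributing $-1$. Then $d(rh,g)<d(h,g)$ and $d(rhw^{-1},g)>d(hw^{-1},g)$, so $f(rh)\ge f(h)+2$. Also $d(h,rh)<2L$, because a gallery of length $L$ starting at $h$ crosses this wall. Starting from $h=1$, at most $L$ such steps suffice. ∎

**Proposition 2.3.** *If $x=x(C)$ has infinitely many $W$-conjugates, then $\ell(x(D))>\ell(x)$ for some chamber $D$.*

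*Proof.* Let $T=\{u\in W:\ell(xu)=\ell(x)+\ell(u)\}$. By Lemma 2.2, applied to $w=\sigma^{-1}x$, finitely many left translates of $T$ cover $W$.

If $\{u^{-1}xu:u\in T\}$ were finite, $T$ would lie in finitely many cosets of the centraliser $Z_W(x)$. Then finitely many cosets of conjugates of $Z_W(x)$ would cover $W$, and $Z_W(x)$ would have finite index. Hence some $u\in T$ satisfies $\ell(u^{-1}xu)>\ell(x)$.

Take a reduced expression $u=s_1\cdots s_k$, and put $u_i=s_1\cdots s_i$ and $x_i=u_i^{-1}xu_i$. Since $u_i\in T$,
$$\ell(x_{i-1}s_i)=\ell(u_{i-1}^{-1}xu_i)\ge\ell(x)+1.$$
Apply Lemma 2.1 successively with $s_1,s_2,\dots$. Either we reach one of the values $x_{i-1}s_i$, or we reach $x_k$. All of these are longer than $x$. ∎

**Corollary 2.4.** *Suppose that $W$ is infinite and $\mathrm{cd}(\theta)<\infty$. If $W$ is not affine, or if $\theta^2$ is trivial on $\Delta_+$, then $\theta$ is opposite.*

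*Proof.* Choose $x=x(C)$ of maximal length. By Proposition 2.3 it has finitely many $W$-conjugates. We show that $x=1$.

Suppose $W$ is not affine. Finite-index subgroups of $W$ have trivial centre [Qi], so only the identity of $W$ has a finite conjugacy class. For $w\in W$, the commutator $x\cdot wx^{-1}w^{-1}$ lies in $W$ and has a finite class. Hence $x$ centralises $W$, and sends each simple root $\alpha_s$ to $\pm\alpha_s$. The signs agree because the diagram is connected. They are positive because $W$ is infinite. Thus $x=1$.

Suppose $W$ is affine. Then $\widetilde W$ is a group of Euclidean isometries, and $x$ centralises a finite-index subgroup of the translation lattice. So $x$ is a translation. If $\theta^2$ is trivial on $\Delta_+$, then $\sigma^2=1$, and $w=\delta^*(C,\theta C)$ satisfies $\sigma(w)=\delta^*(\theta C,C)=w^{-1}$. Hence $x^2=1$, and so $x=1$. ∎

## 3. From length to Bruhat order

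In this section $W$ is infinite. Let $\mathrm{Inv}(g)$ be the set of reflections whose walls separate $1$ from $g$, and fix a Coxeter element $c$. We use three known facts.

* Repeating a reduced word for $c$ always gives a reduced word [Sp].
* If $W_I$ is infinite and irreducible, its normaliser is $W_{I\cup I^\perp}$, where $I^\perp$ consists of the generators commuting with $I$ ([De], [Kr, §3.1]).
* For $I,J\subsetneq S$, the set $W_I\backslash W/W_J$ is infinite [AB, Proposition 2.43].

Call a reflection *periodic* if it commutes with a positive power of $c$. Let $\Psi$ consist of all periodic reflections and all $c^jtc^{-j}$ with $j\in\mathbb Z$ and $t\in\mathrm{Inv}(c)$. Then $\mathrm{Inv}(c^k)\subseteq\Psi$ for $k\ge 0$.

**Lemma 3.1.** *Given $z\in W$, every sufficiently long $v$ with $\mathrm{Inv}(v)\subseteq\Psi$ satisfies $v\ge z$.*

*Proof.* Suppose not. By König's lemma there is an infinite reduced word all of whose prefixes $v$ satisfy $\mathrm{Inv}(v)\subseteq\Psi$ and $v\not\ge z$. By the subword property, some generator occurs in it only finitely often. Its gallery therefore eventually stays in a proper residue. So some proper parabolic subgroup $P$ contains infinitely many elements of $\Psi$.

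We claim that a positive power $c^N$ normalises an infinite set $\Theta$ of reflections of $P$. In the geometric representation, one positive power of $c$ fixes all vectors with finite $c$-orbit. This proves the claim if $P$ contains infinitely many periodic reflections.

Otherwise, let $V_P$ be the span of the roots of $P$. Every root in $V_P$ is a root of $P$. Some root $\beta$ with infinite $c$-orbit satisfies $c^j\beta\in V_P$ for infinitely many $j\in\mathbb Z$. By the Skolem–Mahler–Lech theorem, this holds on a whole progression $j_0+N\mathbb Z$. The claim follows.

The smallest parabolic subgroup containing $\Theta$ is infinite, proper and normalised by $c^N$. A further power of $c$ normalises one of its infinite irreducible components. By the normaliser formula and the irreducibility of $W$, this power lies in $hW_Jh^{-1}$ for some $h\in W$ and $J\subsetneq S$.

By [Sp], each element of $W$ is below all high powers of $c$ in the Bruhat order. The subword property now gives $W=BW_JB^{-1}$, where $B=\{b:b\le h\}$ is finite. By Neumann's lemma $W_J$ has finite index, a contradiction. ∎

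**Proposition 3.2.** *If $\mathrm{cd}(\theta)=\infty$, then all conclusions of Theorem A(1) hold.*

*Proof.* Put $w(C)=\sigma^{-1}x(C)\in W$. Given $z\in W$, we find $D$ with $w(D)\ge z^{-1}$. This proves the Bruhat assertion, since $\sigma$ preserves the order. Choose $C$ such that $w=w(C)$ has length $L$ large enough for Lemma 3.1.

For $k\ge0$, Lemma 2.2 gives $u=h^{-1}c^{-k}$ with $\ell(h)\le2L^2$ and $\ell(wu)=L+\ell(u)$. Applying Lemma 2.1 along a reduced word for $u$ gives a chamber $D$ with
$$w(D)=u'wu,\qquad \ell(u')\le\ell(u).$$
By the lifting property, $y\ge v$ implies $sy\ge\min(v,sv)$, and $\min(v,sv)$ is a suffix of $v$. Induction on $\ell(u')$ shows that $w(D)\ge v$ for some suffix $v$ of $wu$ of length $L$.

Now $v^{-1}$ is a prefix of $c^kh'$, where $h'=hw^{-1}$. Hence
$$\mathrm{Inv}(v^{-1})\subseteq\mathrm{Inv}(c^k)\cup c^k\,\mathrm{Inv}(h')\,c^{-k}.$$
The sets $\mathrm{Inv}(v^{-1})$ and $\mathrm{Inv}(h')$ lie in a finite set independent of $k$. For given $t,t'$ with $t$ non-periodic, the equation $t=c^kt'c^{-k}$ holds for at most one $k$. So for large $k$ we have $\mathrm{Inv}(v^{-1})\subseteq\Psi$. Then $v^{-1}\ge z$, and $w(D)\ge z^{-1}$.

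Finally, let $J\subsetneq S$. The set $W_J\{v:\ell(v)<n\}W_{\sigma(J)}$ is proper and downward closed, so some $\delta^*(C,\theta C)$ lies outside it. If $R$ is the $J$-residue of $C$, all codistances from $R$ to $\theta R$ lie in $W_J\,\delta^*(C,\theta C)\,W_{\sigma(J)}$. They therefore have length at least $n$. ∎

Together with Corollary 2.4, this proves Theorem B for non-affine $W$.

## 4. Proof of Theorem C

On $\mathbb F_p$-valued functions on chambers, define
$$(T_wf)(C)=\sum_{\delta(C,D)=w}f(D),\qquad \Phi f=f\circ\varphi^{-1}.$$
Then $\mathrm{tr}(T_w\Phi)=n_w$ in $\mathbb F_p$, and $\Phi T_s=T_{\tau(s)}\Phi$. The operator $T_w$ is the product of the $T_s$ along any reduced word for $w$, and
$$T_s^2=(q_s-1)T_s+q_s=-T_s.$$
So the algebra $A$ generated by the $T_s$ is a quotient of the 0-Hecke algebra. Its simple modules are one-dimensional [No], so $A/\mathrm{rad}\,A$ is commutative.

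Since $\Phi$ normalises $A$, the operator $r\Phi$ is nilpotent for each $r\in\mathrm{rad}\,A$. Thus $\chi(b)=\mathrm{tr}(b\Phi)$ factors through $A/\mathrm{rad}\,A$. Let $e_s$ be the image of $-T_s$ in this quotient. It is idempotent. Put $e_I=\prod_{s\in I}e_s$. If $I$ is the ordinary support of $w$, then $(-1)^{\ell(w)}n_w=\chi(e_I)$. For $s\in I$, cyclicity of the trace gives
$$\chi(e_I)=\chi(e_se_I)=\chi(e_Ie_{\tau(s)})=\chi(e_{I\cup\{\tau(s)\}}).$$
This proves (1).

If $\delta(C,\varphi C)$ has $\tau$-support $I$, then the $I$-residue of $C$ is $\varphi$-stable. So on a minimal stable residue $R$ of type $J$, every displacement has $\tau$-support $J$. Counting chambers by their Weyl distance from a fixed chamber gives $|R|\equiv1\pmod p$. Hence some displacement occurs on $R$ a number of times prime to $p$. By (1), applied to $R$, the same holds for every element with $\tau$-support $J$. This proves (2).

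The shortest elements with $\tau$-support $J$ are the products of one generator from each $\tau$-orbit in $J$. Together with the preceding paragraph, this gives (3). ∎

## 5. Invariant measures

In Sections 5 and 6, $k$ is a non-archimedean local field of any characteristic, with uniformiser $\varpi$ and $|\varpi|=q^{-1}$. Let $H\subseteq\mathrm{SL}_d(k)$ be the group of $k$-points of a simply connected, absolutely almost simple, isotropic $k$-group. Every proper normal subgroup of $H$ lies in its finite centre [Ma2, I.1.5.6 and I.2.3.1].

Put $G=H\times H$, write $\hat h=(h,h)$, and let $\hat H$ be the diagonal subgroup. Let $\Lambda\le G$ be discrete. Let $Y\subseteq\Lambda\backslash G$ be nonempty, compact and invariant under the right action of $\hat H$.

**Proposition 5.1.** *$Y$ carries an $\hat H$-invariant probability measure.*

### Notation

Take a regular cocharacter $\lambda$ of a maximal split torus, and choose coordinates making it diagonal. Put $a=(\lambda(\varpi),\lambda(\varpi))$. Then
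$$N=\{g\in G:a^nga^{-n}\to1\text{ as }n\to+\infty\}=U\times U,$$
where $U$ is the unipotent radical of a minimal parabolic subgroup of $H$. Define $N^-=U^-\times U^-$ using $a^{-1}$, and let $M=Z_G(a)$.

Let $K_m$, for $m\ge1$, consist of the elements of $G$ congruent to $1$ modulo $\varpi^m$. By compactness and discreteness, some $K=K_{m_0}$ acts freely on $YK$. For a closed subgroup $Q\le N$ normalised by $a$, put $Q_n=a^n(Q\cap K)a^{-n}$. These are compact open subgroups of $Q$ decreasing to $1$.

Let $\nu$ be a probability measure on $Y$. Let $Q'\le Q\le K$ be closed subgroups, with $Q'$ open in $Q$. Write $I_\nu(Q'|Q)$ for the conditional Shannon entropy of the $Q'$-orbit of a point, given its $Q$-orbit.

Choose an open subgroup $O\le K$ with $O\cap Q=Q'$. By freeness, $I_\nu(Q'|Q)$ is the entropy of the finite clopen partition of $YK$ into $O$-orbits, conditioned on the $Q$-invariant Borel sets. The standard properties of conditional entropy give the following.

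* **(E1)** If $Q''$ is open in $Q'$, then $I_\nu(Q''|Q)=I_\nu(Q''|Q')+I_\nu(Q'|Q)$. Also $I_\nu(Q'|Q)\le\log[Q:Q']$, with equality exactly when almost every conditional measure on a $Q$-orbit gives equal mass to its $Q'$-orbits.
* **(E2)** For closed $R\le Q$ we have $I_\nu(Q'\cap R|R)\le I_\nu(Q'|Q)$. By martingale convergence, the left side is continuous along decreasing sequences of closed subgroups $R$.
* **(E3)** The function $\nu\mapsto I_\nu(Q'|Q)$ is concave and upper semicontinuous. Indeed, conditioning on open subgroups containing $Q$ expresses it as an infimum of continuous concave functions.
* **(E4)** For $g\in\hat H$ we have $I_{\nu g}(Q'|Q)=I_\nu(gQ'g^{-1}|gQg^{-1})$, whenever all these subgroups lie in $K$.

For an $a$-invariant measure $\mu$, and closed $Q\le K$ containing $aQa^{-1}$ as an open subgroup, put
$$e_\mu(Q)=I_\mu(aQa^{-1}|Q),\qquad h(\mu)=e_\mu(N_0).$$

**Lemma 5.2.** *Replacing $(a,N)$ by $(a^{-1},N^-)$ does not change $h(\mu)$.*

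*Proof.* If $Q'$ is open in $Q$ and both $e_\mu(Q')$ and $e_\mu(Q)$ are defined, they are equal. To see this, expand $I_\mu(aQ'a^{-1}|Q)$ through $Q'$ and through $aQa^{-1}$, and use (E4).

Fix $m\ge m_0$, and put $O_{[i,j]}=\bigcap_{n=i}^ja^nK_ma^{-n}$. By invariance, the entropy of the partition into $O_{[i,j]}$-orbits depends only on $j-i$. Therefore
$$I_\mu(O_{[-i,1]}|O_{[-i,0]})=I_\mu(O_{[-1,i]}|O_{[0,i]}).$$
As $i\to\infty$, the groups $O_{[-i,0]}$ decrease to the block triangular group $(K_m\cap M)(K_m\cap N)$. This is open in $(K_m\cap M)N_0$. By (E2) and the first paragraph, the left side tends to $e_\mu((K_m\cap M)N_0)$. By (E2) again, this tends to $h(\mu)$ as $m\to\infty$. The same argument applies to the right side, with $a^{-1}$ in place of $a$. ∎

**Lemma 5.3.** *Let $R\trianglelefteq Q$ be closed subgroups of $N$ normalised by $a$. If $\mu$ is $a$-invariant, then*
$$I_\mu(Q_nR_0|Q_0)=n\big(e_\mu(Q_0)-e_\mu(R_0)\big)+o(n).$$

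*Proof.* By (E1) and (E4), we have $I_\mu(Q_n|Q_0)=ne_\mu(Q_0)$ and
$$I_\mu(Q_n|Q_nR_0)=\sum_{j=0}^{n-1}I_\mu(Q_nR_{j+1}|Q_nR_j)=\sum_{m=1}^nI_\mu(Q_mR_1|Q_mR_0).$$
Since $Q_mR_1=Q_1\cap Q_mR_0$, the last summands tend to $e_\mu(R_0)$ by (E2). Subtracting gives the result. ∎

### Proof of Proposition 5.1

For any probability measure $\nu$ on $Y$, we have $I_\nu(N_n|N_0)=\sum_{j=0}^{n-1}I_{\nu a^j}(N_1|N_0)$. Let $\nu_\infty$ be a weak limit point of $\frac1n\sum_{j=0}^{n-1}\nu a^j$. It is $a$-invariant, and (E3) gives
$$h(\nu_\infty)\ge\liminf_n\tfrac1nI_\nu(N_n|N_0).\tag{1}$$
By (E3), $h$ attains its maximum on the $a$-invariant probability measures on $Y$. Call the maximisers *maximal*.

**Step 1: some maximal measure is $\hat U$-invariant.** Let $\mu$ be maximal. Let $N=N^1\ge\dots\ge N^{l+1}=1$ be the closed lower central series. For $u\in\hat U_0$, put $N'=uN_nu^{-1}$. Since $u$ centralises $N^r_0/N^{r+1}_0$,
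$$N'N_0^{r+1}\cap N_0^r=N_n^rN_0^{r+1}.$$
By (E4), (E1), (E2) and Lemma 5.3,
$$I_{\mu u}(N_n|N_0)=\sum_{r=1}^lI_\mu(N'N_0^{r+1}|N'N_0^r)\ge\sum_{r=1}^lI_\mu(N_n^rN_0^{r+1}|N_0^r)=nh(\mu)+o(n).$$
The lower bound does not depend on $u$. By concavity it also holds for $\nu=\int_{\hat U_0}\mu u\,du$. By (1), $\nu_\infty$ is maximal. The measure $\nu a^j$ is invariant under $a^{-j}\hat U_0a^j$, and these groups increase to $\hat U$. So $\nu_\infty$ is $\hat U$-invariant.

**Step 2: every maximal measure $\mu$ is invariant under the diagonal copies of $Z(U)$ and $Z(U^-)$.** Let $R$ be the diagonal copy of $Z(U)$. It is central in $N$. Put $\nu=\int_{R_0}\mu u\,du$.

The measures $\mu$ and $\nu$ agree on $R_0$-invariant sets. Also $R_0$ preserves $\nu$ and permutes transitively the $N_n$-orbits within each $N_nR_0$-orbit. Hence
$$I_\nu(N_n|N_0)=I_\mu(N_nR_0|N_0)+\log[R_0:R_n]=n\big(h(\mu)-e_\mu(R_0)+\log[R_0:R_1]\big)+o(n).$$
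By (1), maximality and (E1), we get $e_\mu(R_0)=\log[R_0:R_1]$. Thus $I_\mu(R_n|R_0)=\log[R_0:R_n]$ for all $n$. By (E1), the conditional measures of $\mu$ on $R_0$-orbits are Haar measures. So $\mu$ is $R_0$-invariant, and by $a$-invariance it is $R$-invariant. By Lemma 5.2, the same argument applies to $a^{-1}$ and $Z(U^-)$.

**Step 3: the group $J=\langle U,Z(U^-)\rangle$ equals $H$.** The Levi subgroup $M_H=Z_H(\lambda)$ normalises $J$. So $M_HJ$ is a subgroup containing the minimal parabolic $M_HU$, and is therefore a standard parabolic subgroup. It contains the root group of the lowest relative root, which involves every simple root. Hence $M_HJ=H$. Thus $J$ is normal and noncentral, so $J=H$.

The measure from Step 1 is therefore $\hat H$-invariant. ∎

## 6. Compact invariant sets

**Proposition 6.1.** *Either $Y$ is a finite union of compact $\hat H$-orbits, or there are $z\in Y$ and a noncentral $v\in H$ such that $z(1,hvh^{-1})\in Y$ for all $h\in H$.*

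*Proof.* Let $Y'$ be the set of $y\in Y$ such that $y(1,g_n)\in Y$ for some sequence $g_n\to1$ with $g_n\ne1$. It is $\hat H$-invariant. If $y\in Y\setminus Y'$, then for a small open neighbourhood $O$ of $1$ in $H$, the open set $y(1\times O)\hat H$ meets $Y$ exactly in $y\hat H$. So every orbit outside $Y'$ is open in $Y$, and $Y'$ is compact. If $Y'$ is empty, the first alternative holds.

Otherwise, Proposition 5.1 gives an $\hat H$-invariant probability measure $\mu$ on $Y'$, which we may take ergodic. Let $Z$ be its support.

A line in the highest root group gives a polynomial homomorphism $k\to H$ with closed noncompact image. Its conjugates generate $H$. Commutants are linear subspaces of a matrix algebra, so finitely many conjugates $u_1,\dots,u_m$ already have common centraliser $Z(H)$.

By the Howe–Moore theorem [HM], each $\hat u_i(k)$ is ergodic for $\mu$. Averaging over the compact subgroups $\hat u_i(\{|t|\le q^j\})$ gives a reverse martingale as $j$ increases. So for almost every $z$, the orbit measures of these subgroups converge to $\mu$. Taking differences, the same holds for the spheres $|t|=q^j$. Fix $z\in Z$ with this property for every $i$.

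Choose $g_n\to1$, with $g_n\ne1$ and $z(1,g_n)\in Y$. After passing to a subsequence, there is one $u=u_i$ such that no $g_n$ centralises $u(k)$. By the choice of $z$, the orbit $z\hat u(k)$ is dense in $Z$, and there are $t_j\in k$ with
$$|t_j|=q^j,\qquad z\hat u(t_j)\to z.$$

The matrix polynomials $P_n(t)=u(-t)g_nu(t)-g_n$ are nonzero, have bounded degree and vanish at $0$. Their coefficients tend to $0$. Let $j_n$ be the least integer for which $P_n(\varpi^{-j_n}s)$ has a coefficient of norm at least $1$. Then $j_n\to\infty$, and the rescaled coefficients are bounded. Along a subsequence, $P_n(\varpi^{-j_n}s)$ converges to a nonconstant polynomial $P(s)$.

As $Z(H)$ is finite, there is $r\in\mathbb Z$ such that $1+P(s)\notin Z(H)$ whenever $|s|=q^r$. Write $t_{j_n+r}=\varpi^{-j_n}s_n$. Then $|s_n|=q^r$, and we may assume $s_n\to s$. Thus
$$v_n:=u(-t_{j_n+r})\,g_n\,u(t_{j_n+r})\longrightarrow v:=1+P(s)\in H\setminus Z(H).$$
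The points $z\hat u(t_{j_n+r})(1,v_n)=z(1,g_n)\hat u(t_{j_n+r})$ lie in $Y$. Hence $z(1,v)\in Y$.

For fixed $t\in k$, replacing $s_n$ by $s_n+\varpi^{j_n}t$ conjugates $v_n$ by $u(t)$ and does not change the limit. So $v$ centralises $u(k)$. Therefore $z\hat u(k)(1,v)\subseteq Y$, and by density $Z(1,v)\subseteq Y$. Since $Z$ and $Y$ are $\hat H$-invariant, $z\hat h(1,v)\hat h^{-1}\in Y$ for all $h\in H$. ∎

## 7. Affine twin buildings

Now let $\Delta$ be locally finite, affine and of rank at least 3. We first recall its algebraic structure. The arguments are those of Tits (see [AB, Chapter 8]) and of Van Maldeghem and Van Steen [VV]. We include them to make clear that no restriction on panel sizes is needed.

Let $E_2(C)$ be the union of the residues of rank at most 2 containing $C$. We use two theorems.

* **Extension** ([MR], and [BM] for all thick irreducible affine twin buildings of rank at least 3). If $(C,D)$ and $(C',D')$ are opposite pairs, every isometry of $E_2(C)\cup\{D\}$ onto $E_2(C')\cup\{D'\}$ extends to an automorphism of $\Delta$.
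* **Rigidity** [AB, Theorem 5.205]. A type-preserving automorphism of a thick spherical or twin building is trivial if it fixes a chamber, all its neighbours and an opposite chamber.

For a twin root $\alpha$, the root group $U_\alpha$ consists of the automorphisms fixing pointwise every panel with two chambers in $\alpha$. Let $\Gamma$ be the group generated by all root groups. It is normalised by $\theta$.

**Lemma 7.1.** *The twin building $\Delta$ is Moufang. Moreover, $\Delta_+$ is the Bruhat–Tits building of a group $H$ as in Section 5, and each element of $\Gamma$ acts on $\Delta_+$ as an element of $H$.*

*Proof.* Let $\Sigma,\Sigma'$ be twin apartments containing $\alpha$. Choose a half-apartment $\beta\subsetneq\alpha_+$. A rank 2 residue meeting $\beta$ meets $\Sigma$ only in chambers of $\alpha$.

Take $C\in\beta$, with opposite chambers $D\in\Sigma$ and $D'\in\Sigma'$. Then $D$ and $D'$ have the same projection to each rank 2 residue containing $C$. So the identity on $E_2(C)$, together with $D\mapsto D'$, is an isometry. Its extension $g$ maps $\Sigma$ to $\Sigma'$ and fixes $\alpha$ pointwise. Applying rank 2 rigidity along galleries in $\beta$, we see that $g$ fixes all neighbours of chambers of $\beta$.

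Let $P$ be a panel with two chambers in $\alpha$.

* If the twin wall of $P$ is not parallel to the wall of $\alpha$, it contains a panel $Q$ meeting $\beta$. Projection $Q\to P$ is a $g$-equivariant bijection, so $g$ fixes $P$ pointwise.
* Otherwise, take an irreducible rank 2 residue $R\supseteq P$. Then $R\cap\Sigma\subseteq\alpha$. This apartment of $R$ has at least three walls, so one of its chambers has both its panels in $R$ of the first kind. By rigidity, $g$ fixes $R$ pointwise.

Thus $g\in U_\alpha$, and $\Delta$ is Moufang.

Next identify twin roots of $\Sigma$ with half-apartments of $\Sigma_+$. For a root $b$ of the apartment $\partial\Sigma_+$ at infinity, let $V_b$ be generated by the $U_\beta$ for which $\beta$ has visual boundary $b$. Let $\pi$ be a panel on the wall of $b$, and let $\xi\in b$ and $\xi'\notin b$ be its two chambers in $\partial\Sigma_+$.

The chambers at infinity containing $\pi$ are the ends of the panel tree of $\pi$. For each vertex of the line $(\xi',\xi)$, one of the groups $U_\beta\le V_b$ fixes the ray to $\xi$ and is transitive on the other edges at that vertex. Taking successive products, we see that $V_b\xi'$ is dense among the ends other than $\xi$. By local finiteness, the closure of $V_b$ in $\mathrm{Aut}(\Delta_+)$ is transitive on these ends.

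Let $V$ be generated by the $V_{b'}$ for which $\pi$ is interior to $b'$. Then $V$ fixes $\xi$ and $\xi'$. For half-apartments $\beta',\beta$ with nonparallel walls, the Moufang commutator relations put $[U_{\beta'},U_\beta]$ in the group generated by the $U_\gamma$, where the affine root $\gamma$ is a positive combination of $\beta'$ and $\beta$. Hence $V_b$ normalises $V$. So $V$ fixes $V_b\xi'$ pointwise, and therefore fixes every chamber containing $\pi$.

As $\pi$ was arbitrary, each $V_b$ consists of root elations of the building at infinity. So does its closure, and that building is Moufang. By the classification of locally finite Bruhat–Tits buildings [We, Chapter 28], $\Delta_+$ is the building of a group $H$ as in Section 5, and $H$ induces all root elations at infinity. An automorphism of $\Delta_+$ is determined by its action at infinity, which gives the last assertion. ∎

By the Moufang property, $\Gamma$ is transitive on pairs in $\Delta_+\times\Delta_-$ at each given codistance [AB, Chapter 8]. By rigidity and local finiteness, the stabilisers of such pairs are finite. The group $H$ acts on $\Delta_+$ with kernel $Z(H)$ and compact open chamber stabilisers. It is transitive on pairs at each given Weyl distance.

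We also use [AB2]: a nontrivial automorphism of a thick building of infinite irreducible type has unbounded displacement.

### Proof of Theorem B in the affine case

By Proposition 3.2, it suffices to assume $L=\mathrm{cd}(\theta)<\infty$ and show that $\theta$ is opposite.

Let $\Lambda\le G=H\times H$ consist of the pairs that act on $\Delta_+$ as $(\gamma,\theta^{-1}\gamma\theta)$ for some $\gamma\in\Gamma$. The stabilisers above are finite, so $\Lambda$ is discrete. Fix $C_0\in\Delta_+$, with stabiliser $B\le H$, and define
$$f\big(\Lambda(g_1,g_2)\big)=\ell\big(\delta^*(g_1C_0,\theta g_2C_0)\big).$$
This is a well-defined locally constant function on $\Lambda\backslash G$. By the transitivity of $\Gamma$, the set $\{f\le L\}$ is a finite union of $(B\times B)$-orbits, so it is compact. It contains the orbit $\Lambda\hat H$. Let $Y$ be the closure of this orbit, and apply Proposition 6.1.

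Suppose the second alternative holds, with $z=\Lambda(g_1,g_2)$. By [AB2] there is a chamber $C$ such that $u=\delta(C,vC)$ has length greater than $2L$. Put $w=\delta^*(g_1C_0,\theta g_2C_0)$, so that $\ell(w)\le L$. Repeated use of (Tw3) gives $C_1\in\Delta_+$ with
$$\delta(C_0,C_1)=u,\qquad\delta^*(g_1C_0,\theta g_2C_1)=w\,\sigma(u).$$
Choose $h\in H$ sending $(C,vC)$ to $(C_0,C_1)$. Then $hvh^{-1}C_0=C_1$, so
$$f\big(z(1,hvh^{-1})\big)=\ell(w\,\sigma(u))>L.$$
This contradicts $Y\subseteq\{f\le L\}$.

Hence the orbit $\Lambda\hat H$ is compact, and $\Lambda\cap\hat H$ is cocompact in $\hat H$. An element of $\Lambda\cap\hat H$ comes from some $\gamma\in\Gamma$ agreeing with $\theta^{-1}\gamma\theta$ on $\Delta_+$. These two automorphisms then agree on $\Delta$, since a chamber of $\Delta_-$ is determined by its codistances to $\Delta_+$.

So the centraliser of $\theta$ in $\Gamma$ has finitely many orbits on the chambers of $\Delta_+$. It follows that $\theta^2$ has bounded displacement on $\Delta_+$. By [AB2] it is trivial there, and by Corollary 2.4, $\theta$ is opposite. ∎

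## 8. Proof of Theorem A, and sharpness

**Proof of Theorem A.** By [DPV], $\theta$ is not opposite. So (1) follows from Theorem B.

Let $W$ be finite. Identify $\Delta_-$ with $\Delta_+$ by projection, as in [AB, Example 5.136]. Then $\theta$ induces an automorphism $\varphi$ of $\Delta_+$ with
$$\ell(\delta^*(C,\theta C))=\ell(w_0)-\ell(\delta(C,\varphi C)),$$
and every automorphism of $\Delta_+$ arises in this way. By Tits's classification [Ti], the parameters $q_s$ are powers of one prime. Theorem C(3) gives the bound.

A Singer cycle of $\mathrm{PG}(n,q)$ is type preserving and stabilises no proper residue. By Theorem C(3), its minimal displacement is exactly $n$, so the bound is attained. ∎

**Local finiteness is needed in the affine case of Theorem B.** Take the twin building of $\mathrm{SL}_n(A)$, where $A=\mathbb R[t,t^{-1}]$ and $n\ge3$. Its vertices are homothety classes of lattices in $\mathbb R(t)^n$ over the local rings $\mathcal O_0$ and $\mathcal O_\infty$. Let a bar denote $t\mapsto t^{-1}$, and put
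$$\langle v,w\rangle=v_1\bar w_1+\dots+v_{n-1}\bar w_{n-1}+t\,v_n\bar w_n.$$
For an $\mathcal O_\epsilon$-lattice $\mathcal L$, with $\epsilon\in\{0,\infty\}$, set $\theta\mathcal L=\{w:\langle\mathcal L,w\rangle\subseteq\mathcal O_\epsilon\}$. The form is unimodular over $A$, so $\theta$ is an automorphism interchanging the halves.

If $0\ne v\in A^n$, then $\langle v,v\rangle\notin t^2\mathbb R[t]$. Indeed, write $\langle v,v\rangle=P+tQ$, where $P=\sum_{i<n}v_i\bar v_i$ and $Q=v_n\bar v_n$ are nonnegative on the circle $t=e^{i\phi}$. If $\langle v,v\rangle\in t^2\mathbb R[t]$, then
$$\int_0^{2\pi} Q\sin^2\phi\,d\phi=\int_0^{2\pi}\mathrm{Im}\langle v,v\rangle\,\sin\phi\,d\phi=0.$$
So $Q=0$. Then $\int_0^{2\pi}P\,d\phi=0$, and $v=0$.

Given an $\mathcal O_0$-lattice $\mathcal L$, the Birkhoff decomposition gives a basis $e_i$ of $A^n$ with $\mathcal L=\bigoplus\mathcal O_0e_i$ and $\theta\mathcal L=\bigoplus t^{b_i}\mathcal O_\infty e_i$. The matrix $(t^{-b_j}\langle e_i,e_j\rangle)$ lies in $\mathrm{GL}_n(\mathcal O_0)$. Its diagonal entries give $b_i\le1$, and its determinant gives $\sum b_i=1$.

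Thus the $b_i$ are uniformly bounded. They are never all equal, so $\mathcal L$ and $\theta\mathcal L$ are not opposite. Hence $0<\mathrm{cd}(\theta)<\infty$.
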